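# Sharp Convergence Rates for the Multi-Marginal Sinkhorn Algorithm with a Tree-Structured Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entropy regularized multi-marginal optimal transport on a tree, or equivalently the Schrödinger bridge problem on a tree, can be solved by a Sinkhorn algorithm that passes messages along the edges. Haasler, Ringh, Chen and Karlsson proved that this algorithm converges linearly, but gave no rate. The explicit multi-marginal rates published since then deteriorate exponentially with the number of marginals. In this work we determine the worst-case rate, up to a universal constant in the exponent. It depends only on the number $L$ of leaves and on the Birkhoff coefficient $\kappa$ of the kernels at the leaves. One sweep divides the optimality gap by at least $1+(1-\kappa^2)/(2\kappa^4L^2)$. One update at a random leaf multiplies it on average by at most $1-(1-\kappa^2)/L$, and this constant is exact. For Lipschitz and semiconcave leaf costs on a fine grid, such as the squared Euclidean distance, the worst-case number of sweeps is of order $L^2/\epsilon$, where $\epsilon$ is the regularization parameter. Finally, we extend the rates to graphs with cycles and to unstructured costs.

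## 1. Introduction

A multi-marginal optimal transport problem asks for a joint distribution of minimal cost with several prescribed marginals. After adding an entropy term, it can be solved by Sinkhorn iterations, which correct one marginal at a time [4, 11]. In barycenter, interpolation and tracking problems the cost is a sum over the edges of a tree. Haasler, Ringh, Chen and Karlsson [14] showed that the iterations then reduce to matrix-vector products, and that they also solve a Schrödinger bridge problem on the tree. Their algorithm cycles through the leaves and converges linearly [14, Thm. 3.5]. This is deduced from a general result of Luo and Tseng [18], which does not say how the rate depends on the tree or on the data.

For two marginals, an explicit rate follows from Birkhoff's contraction theorem [13]. For $L$ marginals and a cost tensor $\mathbf C$, the best explicit linear rates that we know of are
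$$1-\frac{e^{-(16L-8)\|\mathbf C\|_\infty/\epsilon}}{L}\qquad\text{and}\qquad 1-\frac{e^{-(12L-7)\|\mathbf C\|_\infty/\epsilon}}{L-1}.$$
The first is Carlier's rate per sweep [7], and the second is the rate of Kostic, Salzo and Pontil per greedy update [16]. On a tree, $\|\mathbf C\|_\infty$ itself typically grows with the number of edges. Fan, Haasler, Karlsson and Chen [12] obtained bounds that are polynomial in the size of the tree. These are sublinear and concern the random order; the cyclic order is described there as much harder to analyze.

Rates that are polynomial in $\epsilon$ are known for two continuous marginals [8, 9]. For semiconcave costs and a marginal with bounded log-density, Chizat, Delalande and Vaškevičius [9] prove the rate $1-\Theta(\epsilon^2)$. It improves to $1-\Theta(\epsilon)$ after an unspecified number of iterations, or from the start under log-concavity assumptions. They also report an announcement by Di Marino of the rate $1-\Theta(\epsilon^2)$ for Lipschitz costs and marginals satisfying a Poincaré inequality, with a proof that extends to several marginals. We therefore do not claim that the exponent $2$ for Lipschitz costs is new.

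The main contribution of this work is to replace [14, Thm. 3.5] by global rates with matching lower bounds. The table gives the worst-case number of steps needed to reduce the gap by a factor $\delta$, divided by $\log(1/\delta)$ and up to constants. Here $b=(1-\kappa^2)/(\kappa^4L^2)$.

| Setting | Random updates | Cyclic sweeps |
|---|---|---|
| Any tree, leaf kernels with Birkhoff coefficient $\kappa$ | $L/(1-\kappa^2)$ | $1/\log(1+b)$ |
| Any tree, Lipschitz leaf costs on a fine grid | $L/\epsilon^2$ | $L^2/\epsilon^2$ |
| Any tree, Lipschitz and semiconcave leaf costs on a fine grid | $L/\epsilon$ | $L^2/\epsilon$ |
| Unstructured cost, $\kappa$ bounded away from $1$ | $L^2$ | $L^3$ |

The upper bounds on trees do not depend on the number of states, the shape of the tree, or the costs on the inner edges.

The proofs integrate a variance inequality along a segment of marginals. This is a relative smoothness argument, a viewpoint applied to Sinkhorn's algorithm in [2]. Passing from covariance bounds under all tilts to an entropy inequality is the principle behind entropic independence [1], where the bounds go in the opposite direction. The inequality that we obtain is of reverse hypercontractive type [19]. Our treatment of a sweep follows the pattern of [3, 7], with the Hellinger distance in place of a norm. The lower bounds on trees realize, as a transport problem, the quadratic function that separates cyclic from random coordinate descent in the work of Sun and Ye [21]; see also [17].

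Section 2 recalls the algorithm. Section 3 contains the worst-case rates on trees, and Section 4 the rates that are polynomial in $\epsilon$. Section 5 treats general costs. The proofs are collected in Appendix A.

## 2. Background

The operations $\exp$, $\log$, $\odot$ and $./$ act elementwise, and $\operatorname{osc}f=\max f-\min f$. For probability vectors or tensors we write
$$H(p|q)=\sum_x p(x)\log\frac{p(x)}{q(x)},\qquad D(p,q)=\|\sqrt p-\sqrt q\|_2 .$$
The Hellinger distance $D$ is a metric, and $D^2\le H$. Neither $D$ nor $H$ increases when the same stochastic matrix is applied to both arguments. We also use the variational inequality $\langle g,p\rangle-\log\langle e^g,q\rangle\le H(p|q)$, in which equality holds if $p\propto q\odot e^g$.

### 2.1. The Sinkhorn algorithm on a tree

Let $\mathcal T=(\mathcal V,\mathcal E)$ be a tree with at least three vertices and with leaves $1,\dots,L$. Each vertex has a finite state space, and each edge has a cost matrix $C^{(i,k)}$. Put
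$$\mathbf C(x)=\sum_{(i,k)\in\mathcal E}C^{(i,k)}(x_i,x_k),\qquad \mathbf K=\exp(-\mathbf C/\epsilon).$$
Let $j^+$ be the neighbour of the leaf $j$. We call $C_j=C^{(j,j^+)}$ the *leaf cost* and $K_j=\exp(-C_j/\epsilon)$ the *leaf kernel*. Leaf costs are finite. The other costs may take the value $+\infty$, provided that $\mathbf K\ne0$.

Given strictly positive probability vectors $\mu_j$, the problem is
$$\underset{\mathbf M\ge0}{\text{minimize}}\ \ \langle\mathbf C,\mathbf M\rangle+\epsilon\langle\mathbf M,\log\mathbf M\rangle\quad\text{subject to}\quad P_j(\mathbf M)=\mu_j,\quad j=1,\dots,L,\tag{2.1}$$
where $P_j$ denotes the $j$-th marginal.

A *scaling* is a probability tensor $\mathbf M(x)\propto\mathbf K(x)\prod_{j=1}^Lu_j(x_j)$ with strictly positive vectors $u_j$. We regard it as the law of the leaf variables $X_1,\dots,X_L$ and the tuple $Y$ of inner variables. The leaf variables are conditionally independent given $Y$, and their joint law is strictly positive. Their marginals are
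$$\nu_j:=P_j(\mathbf M)\propto u_j\odot K_jw_j,$$
where $w_j\ge0$ is the product of the messages that reach $j^+$ from its other neighbours [14, Thm. 3.2].

The *update* of the leaf $j$ is $u_j\leftarrow\mu_j./(K_jw_j)$. A *sweep* updates every leaf once, and the algorithm of [14] repeats sweeps in the order $1,\dots,L$. A *random update* chooses $j$ uniformly, and a *greedy update* chooses $j$ to maximize $H(\mu_j|\nu_j)$.

The solution $\mathbf M^*$ of (2.1) is the scaling with marginals $\mu_j$. We measure the error by the *gap*
$$G(\mathbf M)=H(\mathbf M^*|\mathbf M),$$
which is the suboptimality in the dual problem divided by $\epsilon$. On the support of $\mathbf K$, the function $\log(\mathbf M^*./\mathbf M)$ is a sum of functions of single leaves. Hence every feasible $\mathbf Q$ that vanishes outside this support satisfies
$$H(\mathbf Q|\mathbf M)=H(\mathbf Q|\mathbf M^*)+G(\mathbf M).\tag{2.2}$$
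An update of $j$ produces $\mathbf M'(x)=\mathbf M(x)\mu_j(x_j)/\nu_j(x_j)$, so that
$$G(\mathbf M')=G(\mathbf M)-H(\mu_j|\nu_j).\tag{2.3}$$

### 2.2. The Birkhoff coefficient

For a strictly positive matrix $K$, let
$$\Delta(K)=\max_{x,x',z,z'}\log\frac{K(x,z)K(x',z')}{K(x,z')K(x',z)}.$$
This quantity is unchanged by transposition and by diagonal scaling. Expanding the products shows that
$$\operatorname{osc}\log\big(Kw./Kw'\big)\le\Delta(K)\quad\text{for all nonzero }w,w'\ge0.\tag{2.4}$$
Throughout we put
$$\Delta=\max_j\Delta(K_j),\qquad\kappa=\tanh(\Delta/4).$$
We assume that $\Delta>0$, since otherwise one sweep solves the problem.

We call a scaling *fitted* if every $u_j$ has the form $\mu_j./(K_jw)$ for some nonzero $w\ge0$. This holds for $\mathbf M^*$, for every iterate after a sweep, and for the initial choice $u_j=\mu_j./(K_j\mathbf 1)$. It is preserved by updates. By (2.4), a fitted scaling satisfies
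$$\operatorname{osc}\log(u_j^*./u_j)\le\Delta,\qquad\operatorname{osc}\log(\mu_j./\nu_j)\le\Delta .\tag{2.5}$$

## 3. Worst-case rates on trees

We begin with an example that indicates which rates to expect.

**Example 1.** Let $K$ be a strictly positive, symmetric, stochastic matrix with an eigenvalue $\sigma\in(0,1)$ and a corresponding eigenvector $f$. Put $c=\sigma^2$. On any tree, take $K$ as the kernel of every leaf, the identity matrix as the kernel of every inner edge, and uniform marginals. Then $u_j=\mathbf 1$ is optimal.

For small perturbations $\log u_j\approx te_jf$, the gap is to leading order proportional to
$$q(e)=(1-c)\sum_je_j^2+c\Big(\sum_je_j\Big)^2,$$
and an update minimizes $q$ over $e_j$. The largest eigenvalue of $q$ grows with $L$, but the smallest one is always $1-c$. For
$$K=\frac12\begin{bmatrix}1+\kappa&1-\kappa\\1-\kappa&1+\kappa\end{bmatrix}\tag{3.1}$$
the Birkhoff coefficient is $\kappa$, and $c=\kappa^2$.

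The bound on the smallest eigenvalue has a counterpart that holds for every instance, at any distance from the optimum.

**Proposition 3.1.** *Every scaling satisfies*
$$G(\mathbf M)\le\frac1{1-\kappa^2}\sum_{j=1}^LH(\mu_j|\nu_j).\tag{3.2}$$
*Every fitted scaling also satisfies*
$$G(\mathbf M)\le\frac4{1-\kappa^2}\sum_{j=1}^LD(\mu_j,\nu_j)^2.\tag{3.3}$$

This leads to the main result.

**Theorem 3.2.** *Let $\mathbf M$ be any scaling.*

1. *If $\mathbf M'$ results from $\mathbf M$ by one sweep, in any order, then*
$$G(\mathbf M')\le\Big(1+\frac{1-\kappa^2}{2\kappa^4L^2}\Big)^{-1}G(\mathbf M).$$
2. *If $\mathbf M'$ results from $\mathbf M$ by one random or one greedy update, then*
$$\mathbb E\,G(\mathbf M')\le\Big(1-\frac{1-\kappa^2}{L}\Big)G(\mathbf M).$$

Example 1 shows that these rates are optimal on every tree.

**Theorem 3.3.** *Consider Example 1, put $b=(1-c)/(c^2L^2)$, and let $k\ge1$. Let $G_k$ be the gap after $k$ steps, and take suprema over the fitted initial scalings different from $\mathbf M^*$.*

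1. *For sweeps in the order $1,\dots,L$,* $\ \sup G_k/G_0\ge(1+45b)^{-2k}$.
2. *For random updates,* $\ \sup\mathbb EG_k/G_0\ge(1-(1-c)/L)^{2k}$ *and* $\ \sup\mathbb EG_1/G_0\ge1-(1-c)/L$.
3. *With the minimum taken over all sequences of $k$ updates,* $\ \sup\min G_k/G_0\ge1-6(1-c)k/L$.

Now take the kernel (3.1), so that $b=(1-\kappa^2)/(\kappa^4L^2)$. By Bernoulli's inequality, the worst-case value of $G_k/G_0$ for the algorithm of [14] lies between
$$(1+b)^{-90k}\quad\text{and}\quad(1+b)^{-k/2},$$
for all $L\ge2$, $\kappa\in(0,1)$ and $k\ge1$. The constants in (3.2) and in Theorem 3.2(2) cannot be improved. Moreover, no rule for choosing the leaves, adaptive or not, can guarantee to halve the gap in fewer than $L/(12(1-\kappa^2))$ updates. The random order achieves this up to a constant. For fixed $\kappa$, the cyclic order may need a factor of order $L^2$ more updates.

**Remark 1.** The gap is a smooth convex function of the vectors $\log u_j$, and its Hessian is positive definite modulo constants. Hence the vectors $u_j$ converge, up to scalar factors, with the square root of the rates above. By [14, Sec. 4.2], the rates also apply to the Schrödinger bridge on a tree. For a hidden Markov chain with aggregate observations, the leaf kernels are the observation matrices, and the transition matrices do not enter the bounds.

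**Remark 2.** The identity kernels in Example 1 correspond to infinite inner costs, and they do not occur for a star. On other trees they can be replaced by $(1-\eta)I+\eta\mathbf 1\mathbf 1^T/n$, where $n$ is the number of states. The linearized problem depends continuously on $\eta$. Letting $\eta\to0$, the same lower bounds hold for the supremum over finite costs.

## 4. Polynomial dependence on the regularization parameter

The quantity $1-\kappa^2$ is in general exponentially small in $1/\epsilon$, and by Theorem 3.3 this cannot be avoided without further assumptions. We now replace it by a spectral gap that also takes the marginals into account.

For a leaf $j$ and a nonzero vector $w\ge0$, define the probability matrix
$$\pi_w(x,z)=\mu_j(x)\frac{K_j(x,z)w(z)}{(K_jw)(x)}.$$
We call $\gamma>0$ *admissible* if, for all $j$, all $w$ and all functions $g$,
$$\mathbb E\operatorname{Var}\big(g(Z)\,|\,X\big)\ge\gamma\operatorname{Var}g(Z)\qquad\text{when }(X,Z)\sim\pi_w.\tag{4.1}$$
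This condition concerns one edge at a time. The corresponding comparison of variances is also central in [9].

**Theorem 4.1.** *Let $\gamma$ be admissible and put $\tau=1+\Delta+1/\gamma$. One sweep, from any scaling, multiplies the gap by at most*
$$\Big(1+\frac1{\tau L^2}\Big)^{-1}.$$
*One random or greedy update, from any fitted scaling, multiplies it in expectation by at most $1-1/(2\tau L)$.*

Suppose next that each leaf has the state space $\{1/N,2/N,\dots,1\}^d$, where $N\ge2$, and that $\max\mu_j\le\beta\min\mu_j$. Nothing is assumed about the inner vertices. Consider the conditions
$$|C_j(x+s,z)-C_j(x,z)|\le\ell/N,\tag{4.2}$$
$$C_j(x+s,z)-2C_j(x,z)+C_j(x-s,z)\le\xi/N^2,\tag{4.3}$$
where $\xi\ge0$. They are to hold for all $j$ and $z$, and for all steps $s$ of length $1/N$ along a coordinate axis that stay in the grid.

**Theorem 4.2.** *For every $\epsilon>0$, Theorem 4.1 holds with $\tau\le2+2d\ell/\epsilon+\beta dA$, where*
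$$A=\frac{N^2}4\sinh^2\frac{\ell}{N\epsilon}\ \ \text{under (4.2)},\qquad A=\frac N4\Big(e^{(\xi+4\ell)/(N\epsilon)}-1\Big)\ \ \text{under (4.2) and (4.3)}.$$
*In particular,*
$$\tau\le\frac{\beta d}2\Big(2+\frac\ell\epsilon\Big)^2\qquad\text{under (4.2), if }\epsilon\ge\ell/N,$$
$$\tau\le2+\frac{\beta d(\xi+8\ell)}{2\epsilon}\qquad\text{under (4.2) and (4.3), if }\epsilon\ge(\xi+4\ell)/N.$$

The first case includes the Euclidean distance, which is used in the examples of [14]. For the squared Euclidean distance on $[0,1]^d$, the second case gives $\tau\le2+9\beta d/\epsilon$ whenever $\epsilon\ge10/N$.

The powers of $\epsilon$ and $L$ are optimal simultaneously. To state this, let $\|y\|$ denote the distance from $y\in\mathbb R$ to the nearest integer.

**Proposition 4.3.** *Let $d=1$ and $p\in\{1,2\}$. The cost $C_j(x,z)=\|x-z\|^p$, with $x$ and $z$ in the grid, satisfies (4.2) with $\ell=1$. For $p=2$ it satisfies (4.3) with $\xi=2$. There are absolute constants $\epsilon_0$ and $c_0$ such that, for $1/N\le\epsilon\le\epsilon_0$, its normalized kernel is an instance of Example 1 with $c\ge1/2$ and $1-c\le c_0\epsilon^{2/p}$.*

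By Theorem 3.3, these instances need $\Omega(L^2\epsilon^{-2/p}\log(1/\delta))$ sweeps, or $\Omega(L\epsilon^{-2/p}\log(1/\delta))$ random updates, to reduce the gap by a factor $\delta$.

**Remark 3.** Inequality (A.7) below also applies to the classical problem with two marginals. After the first iteration, every iteration multiplies the gap by at most $1-1/(2\tau)$, where $\tau$ involves only one of the marginals. On a fine grid, Theorem 4.2 thus gives a global rate $1-\Theta(\epsilon)$. For continuous marginals with bounded log-density, [9] obtains this rate only for late iterations.

## 5. Graphs with cycles and general costs

Let $\mathbf C$ now be any finite cost tensor, and let the constraints in (2.1) be imposed on any subset $\{1,\dots,L\}$ of its indices. Let $K_j$ be the matrix obtained from $\mathbf K$ by using $x_j$ as the row index and all other variables as the column index. Define $\Delta$, $\kappa$ and fitted scalings as before. For a cost on a graph, $\Delta(K_j)$ depends only on the edges at $j$.

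Suppose that $\mathbf C$ is written as a sum of terms, and that $\{1,\dots,L\}$ is split into $\chi$ classes so that no term depends on two indices of the same class. For a cost on a graph, $\chi$ can be taken as the chromatic number of the subgraph induced by the constrained vertices. The choice $\chi=L$ is always possible.

**Theorem 5.1.** *Put*
$$\gamma_0=\max\Big\{\frac{1-\kappa^2}{\chi},\ e^{-\operatorname{osc}(\mathbf C)/\epsilon}\Big\}.$$
*From any scaling, one sweep multiplies the gap by at most $\big(1+\gamma_0/(2\kappa^2L^2)\big)^{-1}$. One random or greedy update multiplies it in expectation by at most $1-\gamma_0/L$.*

This removes the factor $L$ from the exponents in [7, 16]. For $\chi=L$ and bounded $\Delta$, the resulting orders $L^3$ and $L^2$ are attained.

**Proposition 5.2.** *There are absolute constants $\Delta_0$ and $c_1$ with the following property. For every sufficiently large even $L$, there is a problem on $\{-1,1\}^L$ with $\Delta\le\Delta_0$ such that, for all $k$,*
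$$\sup G_k/G_0\ge e^{-c_1k/L^3}\ \text{ for cyclic sweeps},\qquad\sup\mathbb EG_k/G_0\ge e^{-c_1k/L^2}\ \text{ for random updates},$$
*where the suprema are over all initial scalings different from $\mathbf M^*$.*

## 6. Conclusion

We have determined the worst-case linear rate of the Sinkhorn algorithm on trees, in terms of the number of leaves and the leaf kernels alone. For Lipschitz and for semiconcave leaf costs on a grid, we have also determined its dependence on the regularization parameter.

Some limitations remain. The numerical constants for the cyclic order are not optimal. The bounds of Theorem 4.2 are polynomial only when $\epsilon$ is at least of the order of the mesh size. Leaf kernels with zero entries and continuous state spaces are not covered.

## Appendix A. Proofs

For strictly positive probability vectors $p$ and $q$, Taylor's formula gives
$$H(p|q)=\int_0^1(1-t)\sum_x\frac{(p(x)-q(x))^2}{q^t(x)}\,dt,\qquad q^t=q+t(p-q).\tag{A.1}$$
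The first lemma is classical (cf. [10, 15]). The second contains a well-known comparison of $H$ and $D^2$ (cf. [5]). We include their short proofs.

**Lemma A.1.** *(a) If $(X,Z)$ has a strictly positive law $\pi$ with $\Delta(\pi)\le\Delta$, then $\operatorname{Var}\mathbb E[f(X)|Z]\le\kappa^2\operatorname{Var}f(X)$ for every $f$.*

*(b) If $B$ is a strictly positive stochastic matrix with $\Delta(B)\le\Delta$, then $H(B^Tp|B^Tq)\le\kappa^2H(p|q)$ for strictly positive probability vectors $p$ and $q$.*

*Proof.* Under the conditional laws of $X$ given two values of $Z$, the odds of any event differ by a factor of at most $e^\Delta$. Its two probabilities therefore differ by at most $\tanh(\Delta/4)=\kappa$. Hence conditioning on $Z$ contracts oscillations by the factor $\kappa$, and by symmetry so does conditioning on $X$. The self-adjoint operator $f\mapsto\mathbb E[\mathbb E[f(X)|Z]\,|X]$ thus has all its eigenvalues on centered functions bounded by $\kappa^2$. This proves (a).

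For (b), apply (a) to $\pi=\operatorname{diag}(q^t)B$ and $f=(p-q)./q^t$, and use (A.1). ∎

**Lemma A.2.** *If $\mu$ and $\nu$ are probability vectors and $\operatorname{osc}g\le\eta$, then*
$$\langle g,\mu\rangle-\log\langle e^g,\nu\rangle\le(2+\eta)D(\mu,\nu)^2.$$
*In particular, $H(\mu|\nu)\le(2+\eta)D(\mu,\nu)^2$ if $\operatorname{osc}\log(\mu./\nu)\le\eta$.*

*Proof.* Add a constant to $g$ so that $\langle e^g,\nu\rangle=1$. Then $g\le\eta$. With $r=2+\eta$, the right-hand side minus the left-hand side equals
$$\sum_x\Big[(r-g)\mu-2r\sqrt{\mu\nu}+(r-1+e^g)\nu\Big].$$
Each term is nonnegative if $\psi(g):=(r-g)(r-1+e^g)\ge r^2$. This holds because $\psi(0)=r^2$, $\psi'(0)=0$, and $\psi''(g)=(\eta-g)e^g\ge0$ for $g\le\eta$. For the last statement, take $g=\log(\mu./\nu)$. ∎

The next lemma turns a variance inequality into an entropy inequality.

**Lemma A.3.** *Let $\Lambda$ be a smooth function of a tuple $h=(h_j)$ of vectors, with $\Lambda(0)=0$. Assume that*

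- *the blocks $\nu_j^h$ of $\nabla\Lambda(h)$ are strictly positive probability vectors;*
- *$\Lambda(h)-\sum_j\max h_j$ is bounded below;*
- *for some $\gamma>0$, we have $\nabla^2\Lambda(h)[f,f]\ge\gamma\sum_j\operatorname{Var}_{\nu_j^h}f_j$ for all $h$ and $f$.*

*Then, for all $h$ and all probability vectors $\mu_j$,*
$$\sum_j\langle h_j,\mu_j\rangle-\Lambda(h)\le\frac1\gamma\sum_jH(\mu_j|\nu_j^0).\tag{A.2}$$
*If $\operatorname{osc}h_j\le\Delta$ for all $j$, then also*
$$\sum_j\langle h_j,\mu_j\rangle-\Lambda(h)\le\Big(\frac2\gamma+\Delta\Big)\sum_jD(\mu_j,\nu_j^0)^2.\tag{A.3}$$

*Proof.* Fix $h$. Let $q_j$ be the probability vector proportional to $\nu_j^0\odot e^{\gamma h_j}$. Put $\dot q=q-\nu^0$ and $q^t=\nu^0+t\dot q$ for $t\in[0,1]$.

By the first assumption, the function $g\mapsto\langle g,q^t\rangle-\Lambda(g)$ is unchanged when a constant is added to a block of $g$. Restrict it to the tuples whose blocks sum to zero. There it tends to $-\infty$ at infinity by the second assumption, and it has a negative definite Hessian by the third. It therefore has a unique maximizer $g^t$. This maximizer satisfies $\nabla\Lambda(g^t)=q^t$ and $g^0=0$, and it is smooth in $t$ by the implicit function theorem.

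Let $\phi(t)$ be the maximum. Then $\phi'(t)=\langle g^t,\dot q\rangle$ and $\phi(0)=\phi'(0)=0$. Put
$$V=\sum_j\operatorname{Var}_{q_j^t}\dot g_j^t,\qquad I=\sum_j\sum_x\frac{\dot q_j(x)^2}{q_j^t(x)}.$$
Differentiating $\nabla\Lambda(g^t)=q^t$ gives
$$\phi''=\langle\dot g^t,\dot q\rangle=\nabla^2\Lambda(g^t)[\dot g^t,\dot g^t]\ge\gamma V.$$
Each $\dot q_j$ sums to zero, so the Cauchy–Schwarz inequality gives $\phi''\le\sqrt{VI}$. Hence $\phi''\le I/\gamma$, and (A.1) yields $\phi(1)\le\gamma^{-1}\sum_jH(q_j|\nu_j^0)$. Consequently
$$\Lambda(h)\ge\langle h,q\rangle-\phi(1)\ge\frac1\gamma\sum_j\Big[\langle\gamma h_j,q_j\rangle-H(q_j|\nu_j^0)\Big]=\frac1\gamma\sum_j\log\langle e^{\gamma h_j},\nu_j^0\rangle .$$
Now (A.2) follows from the variational inequality for $H$, and (A.3) follows from Lemma A.2 with $\eta=\gamma\Delta$. ∎

*Proof of Proposition 3.1.* Let $\Lambda(h)=\log\mathbb E_{\mathbf M}\exp\sum_jh_j(X_j)$. Its gradient at $h$ consists of the leaf marginals of the scaling with vectors $u_j\odot e^{h_j}$. Its Hessian is the variance of $\sum_jf_j(X_j)$ under that scaling. The first two assumptions of Lemma A.3 hold because the joint law of the leaves is strictly positive.

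Under any scaling, the law of $(X_j,Y)$ is on its support a diagonal scaling of the matrix $K_j(x_j,y_{j^+})$. Conditional independence and Lemma A.1(a) therefore give
$$\operatorname{Var}\sum_jf_j(X_j)\ge\sum_j\mathbb E\operatorname{Var}\big(f_j(X_j)\,|\,Y\big)\ge(1-\kappa^2)\sum_j\operatorname{Var}f_j(X_j).\tag{A.4}$$
So Lemma A.3 applies with $\gamma=1-\kappa^2$.

For $h_j=\log(u_j^*./u_j)$, the left-hand side of (A.2) equals $G(\mathbf M)$. This proves (3.2). Inequality (3.3) follows from (2.5) and (A.3), because
$$\Delta\le2\big(1+(\Delta/4)^2\big)\le2\cosh^2(\Delta/4)=\frac2{1-\kappa^2}.\qquad∎$$

*Proof of Theorem 3.2.* By (2.3), a random or greedy update decreases the gap in expectation by at least $L^{-1}\sum_jH(\mu_j|\nu_j)$. Part 2 now follows from (3.2).

For part 1, number the leaves in the order of the sweep, and let $\mathbf M=\mathbf M^0,\dots,\mathbf M^L=\mathbf M'$ be the iterates. Put $\delta_i=H(\mu_i|P_i(\mathbf M^{i-1}))$. By (2.3), $\sum_i\delta_i=G(\mathbf M)-G(\mathbf M')$.

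Let $j\ne i$. Under both $\mathbf M^{i-1}$ and $\mathbf M^i$, the variables $X_i\to Y\to X_j$ form a Markov chain, and the transition matrices are the same. These matrices are diagonal scalings of $K_i(x_i,y_{i^+})$ and of the transpose of $K_j(x_j,y_{j^+})$. Two applications of Lemma A.1(b) give
$$D\big(P_j(\mathbf M^i),P_j(\mathbf M^{i-1})\big)^2\le H\big(P_j(\mathbf M^i)\,|\,P_j(\mathbf M^{i-1})\big)\le\kappa^4\delta_i .$$
Since $P_j(\mathbf M^j)=\mu_j$, the triangle and Cauchy–Schwarz inequalities yield
$$\sum_jD\big(\mu_j,P_j(\mathbf M')\big)^2\le\kappa^4\sum_j\Big(\sum_{i>j}\sqrt{\delta_i}\Big)^2\le\frac{\kappa^4L^2}2\big(G(\mathbf M)-G(\mathbf M')\big).\tag{A.5}$$
The scaling $\mathbf M'$ is fitted. Hence (3.3) gives
$$G(\mathbf M')\le\frac{2\kappa^4L^2}{1-\kappa^2}\big(G(\mathbf M)-G(\mathbf M')\big),$$
which is the claim. ∎

All the lower bounds rest on the following linearization. It applies in the settings of both Section 2 and Section 5.

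**Lemma A.4.** *Suppose that $\mathbf K\propto\mathbf M^*$. Suppose also that, under $\mathbf M^*$, the variables $f(X_j)$ have mean $0$ and variance $1$, and that $\mathbb E[f(X_i)|X_j]=a_{j-i}f(X_j)$, with indices modulo $L$. Let $W=(a_{j-i})$ and $q(e)=e^TWe$. Start from $u_j=\mathbf 1./(\mathbf 1-te_jf)$, where $0\neq e\in\mathbb R^L$.*

*(a) For any finite sequence of updates, the ratio of the final to the initial gap tends to $q(e')/q(e)$ as $t\to0$. Here $e'$ results from $e$ by the corresponding steps $e_j\leftarrow e_j-(We)_j$. Such a step decreases $q$ by $(We)_j^2$.*

*(b) If $\sum_{m=0}^{L-1}a_m\zeta^m=0$ for some $\zeta\in\mathbb C$, then $\sup G_k/G_0\ge|\zeta|^{-2Lk}$ for sweeps in the order $1,\dots,L$.*

*(c) If $\lambda$ is an eigenvalue of $W$, then $\sup\mathbb EG_k/G_0\ge(1-\lambda/L)^{2k}$ and $\sup\mathbb EG_1/G_0\ge1-\lambda/L$ for random updates.*

*Proof.* The matrix $W$ is the correlation matrix of the variables $f(X_j)$. It is positive definite, because the joint law of the $X_j$ is strictly positive.

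Write $h_j=\log u_j$, and take expectations under $\mathbf M^*$. Then
$$G=\log\mathbb E\,e^{\sum_jh_j(X_j)}-\mathbb E\sum_jh_j(X_j).$$
Up to an additive constant, an update is
$$h_j\leftarrow-\log\mathbb E\big[e^{\sum_{i\ne j}h_i(X_i)}\,\big|\,X_j\big].$$
For $h_j=te_jf+O(t^2)$, these expressions equal $\frac{t^2}2q(e)+O(t^3)$ and $-t\sum_{i\ne j}a_{j-i}e_if+O(t^2)$, respectively. Since $a_0=1$, this proves (a).

For (b), take the complex vector $e_j=\zeta^{-j}$. The updates successively replace $e_j$ by $\zeta^{-(j+L)}$, so a sweep multiplies $e$ by $\zeta^{-L}$. Hence $k$ sweeps multiply $q(\operatorname{Re}e)+q(\operatorname{Im}e)$ by $|\zeta|^{-2Lk}$. One of the real vectors $\operatorname{Re}e$ and $\operatorname{Im}e$ gives the bound.

For (c), take an eigenvector $e$. After $k$ random steps, $\mathbb Ee'=(1-\lambda/L)^ke$, and the first bound follows from the convexity of $q$. One step decreases $q$ on average by $\|We\|_2^2/L=\lambda q(e)/L$, which gives the second bound. ∎

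*Proof of Theorem 3.3.* In Example 1, all inner variables are equal and uniformly distributed. After normalizing $f$, Lemma A.4 therefore applies with $a_m=c$ for $m\ne0$. The initial scalings are fitted for small $t$, because $\mathbf 1-te_jf=K(\mathbf 1-te_jf/\sigma)$. Put $\bar c=1-c$. Since $\bar c$ is an eigenvalue of $W$, part 2 follows from Lemma A.4(c).

For part 1, multiply the polynomial in Lemma A.4(b) by $1-\zeta$. We then need a solution $\zeta\ne1$ of
$$\bar c\,\zeta+c\,\zeta^L=1\qquad\text{with}\qquad R:=|\zeta|^L\le1+45b.$$
For $L=2$, take $\zeta=-1/c$. Then $R=1+(1-c^2)/c^2\le1+8b$.

Let $L\ge3$. For $\theta\in(\pi/(L-1),2\pi/L)$, put $\varphi=2\pi-L\theta$, so that $\varphi>0$ and $\theta+\varphi<\pi$. We have
$$\frac{\sin\varphi}{\sin(\theta+\varphi)}e^{\mathrm i\theta}+\frac{\sin\theta}{\sin(\theta+\varphi)}e^{-\mathrm i\varphi}=1.$$
With $r=\sin\varphi/(\bar c\sin(\theta+\varphi))$, the number $\zeta=re^{\mathrm i\theta}$ is thus a solution if $cr^L\sin(\theta+\varphi)/\sin\theta=1$. This expression tends to $\infty$ at the left end of the interval and to $0$ at the right end. So there is a solution with $0<\theta<2\pi/L$.

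It satisfies $r\ge1$, since $1\le\bar cr+cr^L$. Using $1-\bar cr=c-\bar c(r-1)$, we obtain
$$c^2R^2=|1-\bar c\,\zeta|^2=(1-\bar cr)^2+2\bar cr(1-\cos\theta)\le c^2+\bar c(r-1)^2+\frac{4\pi^2\bar c\,r}{L^2}.$$
Moreover $r\le R^{1/3}$ and $\log R\le(6/e)R^{1/6}$. Therefore
$$(r-1)^2\le(r\log r)^2=\frac{r^2\log^2R}{L^2}\le\frac{5R}{L^2}.$$
It follows that $R^2\le1+45bR$. Since $R\ge1$, this gives $R\le1+45b$.

For part 3, let $e$ have $\lfloor L/2\rfloor$ entries equal to $1$, the same number equal to $-1$, and any remaining entry equal to $0$. Then $q(e)\ge2\bar cL/3$. With $s=\sum_je_j$, an update of $j$ gives
$$e_j'=c(e_j-s),\qquad s'=\bar c\,(s-e_j).$$
Hence the bounds $\|e\|_\infty\le1$ and $|s|\le\bar c/c$ are preserved. Each update therefore decreases $q$ by $(\bar ce_j+cs)^2\le4\bar c^2$. There are only finitely many sequences of $k$ updates, so Lemma A.4(a) completes the proof. ∎

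*Proof of Theorem 4.1.* It suffices to show that every fitted scaling satisfies
$$G(\mathbf M)\le2\tau\sum_jD(\mu_j,\nu_j)^2.\tag{A.6}$$
Indeed, the claim for sweeps then follows from (A.5), and the claim for single updates from $D^2\le H$ and (2.3).

Let $\pi_j$ be the law of $(X_j,Y_{j^+})$ under $\mathbf M$, with marginals $\nu_j$ and $\rho_j$. Discard the states on which $\rho_j$ vanishes. By Sinkhorn's theorem [20], there is a diagonal scaling $\pi_j^\circ$ of $K_j$ with marginals $\mu_j$ and $\rho_j$.

We repair the marginals edge by edge, as in the rounding step of [12]. Let $\mathbf Q$ give $Y$ the same law as $\mathbf M$ does. Given $Y$, let the leaves be independent under $\mathbf Q$, with the conditional laws of $\pi_j^\circ$. Then $\mathbf Q$ is feasible, and (2.2) and the chain rule give
$$G(\mathbf M)\le H(\mathbf Q|\mathbf M)=\sum_jH(\pi_j^\circ|\pi_j).$$
We drop the index $j$ and prove that
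$$H(\pi^\circ|\pi)\le2\tau D(\mu,\nu)^2.\tag{A.7}$$

Write $\pi=\operatorname{diag}(u)K\operatorname{diag}(w)$ and $\pi^\circ=\operatorname{diag}(u^\circ)K\operatorname{diag}(w\odot e^g)$. These matrices have the same column sums, so $e^g=K^Tu./K^Tu^\circ$. By (2.4), $\operatorname{osc}g\le\Delta$. The chain rule gives
$$H(\pi^\circ|\pi)=H(\mu|\nu)+\langle g,\rho\rangle-\Lambda(g),\qquad\Lambda(g)=\sum_x\mu(x)\log\sum_z\pi(z|x)e^{g(z)}.$$

For any vector $h$, the gradient $\nabla\Lambda(h)$ is the law of $Z$ under $\pi_{w\odot e^h}$. The Hessian is $\mathbb E\operatorname{Var}(f(Z)|X)$ under the same law. Also, $\Lambda(h)\ge\max h+\log\min\pi(z|x)$. By (4.1), Lemma A.3 therefore applies with a single block. With $\rho'=\nabla\Lambda(0)$, it yields
$$\langle g,\rho\rangle-\Lambda(g)\le(2/\gamma+\Delta)D(\rho,\rho')^2.$$
The vectors $\rho$ and $\rho'$ are the images of $\nu$ and $\mu$ under the stochastic matrix $\pi(z|x)$. Hence $D(\rho,\rho')\le D(\mu,\nu)$.

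Finally, $H(\mu|\nu)\le(2+\Delta)D(\mu,\nu)^2$ by (2.5) and Lemma A.2. Adding the two bounds proves (A.7). ∎

*Proof of Theorem 4.2.* Condition (4.2) gives $\Delta\le2d\ell/\epsilon$. It remains to show that $\gamma=1/(1+\beta dA)$ is admissible. Fix $j$, $w$ and $g$, and put
$$m(x)=\mathbb E[g(Z)|X=x],\qquad v(x)=\operatorname{Var}(g(Z)|X=x).$$
Since $\operatorname{Var}g(Z)=\mathbb E_\mu v+\operatorname{Var}_\mu m$, we must prove that $\operatorname{Var}_\mu m\le\beta dA\,\mathbb E_\mu v$.

Consider a line $x_1,\dots,x_N$ of the grid, parallel to an axis. Put
$$\alpha_k=(K_jw)(x_k),\qquad p_k(z)=\frac{K_j(x_k,z)w(z)}{\alpha_k},\qquad I_k=\sum_z\frac{p_{k+1}(z)^2}{p_k(z)}-1,$$
where the sum runs over the support of $w$. We first show that $\frac N4\sum_{k<N}I_k\le A$.

Let $t=\ell/(N\epsilon)$. By (4.2), the ratio $F(z)=K_j(x_{k+1},z)/K_j(x_k,z)$ lies in $[e^{-t},e^t]$. Hence $F^2\le2F\cosh t-1$. Taking expectations under $p_k$, we get
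$$1+I_k=\frac{\mathbb EF^2}{(\mathbb EF)^2}\le\max_{y>0}\frac{2y\cosh t-1}{y^2}=\cosh^2t.$$
Thus $I_k\le\sinh^2t$, which gives the first value of $A$.

If (4.3) also holds, then $2C_j(x_{k+1},z)-C_j(x_k,z)\ge C_j(x_{k+2},z)-\xi/N^2$. For $k\le N-2$, this gives
$$1+I_k=\frac{\alpha_k}{\alpha_{k+1}^2}\sum_zw(z)\,e^{-(2C_j(x_{k+1},z)-C_j(x_k,z))/\epsilon}\le e^{\xi/(N^2\epsilon)}\,\frac{\alpha_k\alpha_{k+2}}{\alpha_{k+1}^2}.$$
The product of the last fractions telescopes to $(\alpha_N/\alpha_{N-1})/(\alpha_2/\alpha_1)\le e^{2t}$. In addition, $1+I_{N-1}\le\cosh^2t\le e^{2t}$. Therefore
$$1+\sum_kI_k\le\prod_k(1+I_k)\le e^{(\xi+4\ell)/(N\epsilon)},$$
which gives the second value of $A$.

By the Cauchy–Schwarz inequality, $|m(x_{k+1})-m(x_k)|\le\sqrt{v(x_k)I_k}$. Under the uniform law on the line, it follows that
$$\operatorname{Var}m\le\tfrac14(\operatorname{osc}m)^2\le\tfrac14\sum_kI_k\sum_kv(x_k)\le A\,\mathbb Ev.$$
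Let $U$ be the uniform law on the whole grid, and let $n=N^d$. The Efron–Stein inequality [6, Thm. 3.1] bounds the variance under a product law by the sum of the expected variances in the single coordinates. Hence $\operatorname{Var}_Um\le dA\,\mathbb E_Uv$. Finally,
$$\operatorname{Var}_\mu m\le n\max\mu\cdot\operatorname{Var}_Um,\qquad\mathbb E_Uv\le\frac{\mathbb E_\mu v}{n\min\mu},$$
which proves the required inequality.

The simplified bounds follow from $\sinh^2y\le2y^2$ and $e^y-1\le2y$ for $y\in[0,1]$. ∎

*Proof of Proposition 4.3.* The functions $\|y\|$ and $\|y\|^2$ are $1$-Lipschitz. The latter equals $\min_{k\in\mathbb Z}(y-k)^2$, so it satisfies (4.3) with $\xi=2$.

The normalized kernel is symmetric and circulant. It has the eigenvector $\cos2\pi x$ with eigenvalue $\sigma=\mathbb E\cos2\pi T<1$, where $T$ has the law proportional to $e^{-\|y\|^p/\epsilon}$ on the grid. Put $r=\epsilon^{1/p}$. For $\epsilon_0\le1/4$ we have $1/N\le r\le1/2$, and at least $Nr$ grid points satisfy $\|y\|\le r$. Hence
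$$\mathbb E\|T\|^2\le\frac e{Nr}\sum_{s\in\mathbb Z}\frac{s^2}{N^2}e^{-|s/(Nr)|^p}=O(r^2),$$
with an absolute constant. Thus $1-\sigma\le2\pi^2\mathbb E\|T\|^2=O(\epsilon^{2/p})$. The claim follows when $\epsilon_0$ is small enough. ∎

*Proof of Theorem 5.1.* Relations (2.3) and (2.5) remain valid. We first show that the outer inequality in (A.4) holds with $\gamma_0$ in place of $1-\kappa^2$. Write $X_{-j}$ for all variables other than $X_j$.

The variables of one class $S$ are conditionally independent given all variables outside $S$. Conditioning on the latter and using Lemma A.1(a), we get
$$\operatorname{Var}\sum_{j=1}^Lf_j(X_j)\ge\sum_{j\in S}\mathbb E\operatorname{Var}\big(f_j(X_j)\,|\,X_{-j}\big)\ge(1-\kappa^2)\sum_{j\in S}\operatorname{Var}f_j(X_j).$$
Averaging over the classes gives the constant $(1-\kappa^2)/\chi$.

Next, put $\Omega=\operatorname{osc}(\mathbf C)/\epsilon$. Every scaling has a density with values in an interval $[m,me^\Omega]$ with respect to some product law $\mathbf P$. Hence
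$$\operatorname{Var}\sum_jf_j(X_j)\ge m\sum_j\operatorname{Var}_{\mathbf P}f_j(X_j)\ge e^{-\Omega}\sum_j\operatorname{Var}f_j(X_j).$$

Since $\Delta\le2\Omega$ and $(1-\kappa^2)\Delta\le2$, we have $\gamma_0\Delta\le2$. The proof of Proposition 3.1 therefore gives (3.2) and (3.3) with $\gamma_0$ in place of $1-\kappa^2$. In the proof of Theorem 3.2, use the chain $X_i\to X_{-i}\to X_j$, and apply Lemma A.1(b) to the first transition only. This gives (A.5) with $\kappa^2$ in place of $\kappa^4$, and both claims follow as before. ∎

*Proof of Proposition 5.2.* Let $\omega=e^{2\pi\mathrm i/L}$, $S(y)=\sum_j\omega^jy_j$ and $\vartheta=10^{-4}$. Let $Y\in\{-1,1\}^L$ have the law proportional to
$$\vartheta^{\#\{j:\,y_j=-1\}}\,e^{-|S(y)|}.$$
Let $X$ be $Y$ multiplied by an independent uniform sign. Take $\mathbf K$ to be the law of $X$, and take uniform marginals.

Changing one coordinate changes the probability of a value of $Y$, and hence of $X$, by a factor of at most $e^2/\vartheta$. Thus $\Delta\le2\log(e^2/\vartheta)$. Moreover, $\mathbb P(Y_j=-1)\le e^2\vartheta$. The law of $X$ is invariant under cyclic shifts and under a global change of sign. So Lemma A.4 applies with $f(x)=x$ and
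$$a_m=\mathbb EX_jX_{j+m}=a_{L-m}\in[0.99,1].$$

We claim that $\mathbb E|S(Y)|^2=O(1)$. Let $\mathbb E_0$ refer to the product law obtained by omitting the factor $e^{-|S|}$. Since $\omega^{L/2}=-1$, under this law $S=S_1-S_2$ with $S_1$ and $S_2$ independent and identically distributed.

For $v\in\mathbb Z^2$, let $p_v$ be the probability that $S_1$ lies in the square $v+[0,1)^2$ of the complex plane. The squares containing $S_1$ and $S_2$ differ by $v'$ with probability $\sum_vp_vp_{v-v'}\le\sum_vp_v^2$, with equality for $v'=0$. On this event, $|S-v'|\le\sqrt2$. Summing over $v'$ gives
$$\mathbb E_0\big[|S|^2e^{-|S|}\big]=O\Big(\sum_vp_v^2\Big),\qquad\text{while}\qquad\mathbb E_0\,e^{-|S|}\ge e^{-\sqrt2}\sum_vp_v^2.$$
This proves the claim.

Put $F(y)=\sum_{m=0}^{L-1}a_m\omega^me^{my}$. Then $F(0)=\mathbb E|S(Y)|^2/L=O(1/L)$ is an eigenvalue of $W$. Lemma A.4(c) gives the bound for random updates.

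For sweeps, we locate a zero of $F$. Since $\sum_{m=0}^{L-1}m\omega^m=L/(\omega-1)$,
$$|F'(0)|\ge\frac{L^2}{2\pi}-0.01\,\frac{L^2}2\ge\frac{L^2}7.$$
The symmetry $a_m=a_{L-m}$ gives $2\operatorname{Re}F'(0)=L(F(0)-1)=O(L)$. Hence $y_0=-F(0)/F'(0)$ satisfies $|y_0|=O(L^{-3})$ and $\operatorname{Re}y_0=O(L^{-4})$.

On the circle $|y-y_0|=L^{-4}$, the linear part $F(0)+F'(0)y$ has modulus at least $L^{-2}/7$. The remainder is $O(L^3|y|^2)=O(L^{-3})$. For large $L$, Rouché's theorem therefore gives a zero $y$ of $F$ with $\operatorname{Re}y=O(L^{-4})$. Lemma A.4(b) applies to $\zeta=\omega e^y$, and $|\zeta|^L=\exp(O(L^{-3}))$. ∎
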